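# An El-Zahar theorem for digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a disjoint union of arbitrarily oriented cycles with $n$ vertices in total, and let $k$ be the number of odd cycles in $H$. We prove that, for every $\varepsilon>0$ and all large $n$, every digraph of order $n$ with minimum in- and out-degree at least $\max\{(n+k)/2,\,(1/2+\varepsilon)n\}$ contains $H$. This bound is asymptotically best possible for every $H$, and exactly best possible whenever $k\ge 2\varepsilon n$. It solves a problem of Molla and Treglown asymptotically in general, and exactly in this range. As corollaries, for every orientation $F$ of a cycle, we determine the minimum semi-degree threshold for an $F$-factor exactly when $F$ is odd and asymptotically when $F$ is even.

## 1 Introduction

An *oriented cycle* is an orientation of a cycle of length at least $3$. It is *directed* if all its arcs point the same way around the cycle. Given digraphs $F$ and $D$, an *$F$-factor* of $D$ is a set of vertex-disjoint copies of $F$ covering $V(D)$. The *minimum semi-degree* $\delta^0(D)$ is the least of all in- and out-degrees in $D$.

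El-Zahar [9] conjectured that a graph of order $n=n_1+\dots+n_t$, where each $n_i\ge3$, has disjoint cycles of lengths $n_1,\dots,n_t$ if its minimum degree is at least $\sum\lceil n_i/2\rceil$. This bound equals $(n+k)/2$, where $k$ is the number of odd $n_i$. The conjecture contains Dirac's theorem and the Corrádi–Hajnal theorem on triangle factors [5]. Abbasi [1] proved it for large $n$.

For digraphs, the case of a single cycle is settled for large $n$ by Ghouila-Houri [10], DeBiasio and Molla [8], and DeBiasio, Kühn, Molla, Osthus and Taylor [7]. The case of triangles is settled by Czygrinow, Kierstead and Molla [6] and Treglown [16]. As a consequence of their theorem on Hamiltonian $H$-linked digraphs, Cheng, Wang and Yan [4] obtained a directed El-Zahar theorem for a bounded number $t$ of directed cycles of length at least $4$, under the condition $\delta^0(D)\ge n/2+t$. For arbitrarily many cycles, the best known result is the following.

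**Theorem 1.1** (Molla and Treglown [14]). *Let $\eta>0$ and let $n$ be large. If $H$ is a disjoint union of $t$ oriented cycles with $n$ vertices in total, then every digraph $D$ of order $n$ with $\delta^0(D)\ge (n+t)/2+\eta n$ contains $H$.*

This bound counts all the cycles, whereas El-Zahar's counts only the odd ones. For a factor of directed $4$-cycles, for example, it requires semi-degree about $5n/8$ rather than $n/2$. Molla and Treglown obtained $(1/2+o(1))n$ for $F$-factors when the cycle $F$ has equally many forward and backward arcs. They asked for a digraph analogue of El-Zahar's conjecture that is sharp for every choice of cycles. We prove the following.

**Theorem 1.2.** *For every $\varepsilon>0$ there is $n_0$ such that the following holds. Let $H$ be a disjoint union of oriented cycles with $n\ge n_0$ vertices in total, exactly $k$ of the cycles being odd. Then every digraph $D$ of order $n$ with*
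$$\delta^0(D)\ge\max\Big\{\frac{n+k}{2},\ \Big(\frac12+\varepsilon\Big)n\Big\}$$
*contains $H$.*

The main new ingredient is a statement about weighted digraphs of any order.

**Theorem 1.3.** *Let $R$ be a digraph with $\delta^0(R)>|R|/2$, let $w:V(R)\to\mathbb R$ have mean $0$, and let $F$ be an oriented cycle of even length. Then some homomorphism $\varphi:F\to R$ satisfies $\sum_{v\in V(F)}w(\varphi(v))\ge0$.*

The following remarks concern the sharpness of Theorem 1.2.

*Remark 1.* Take an independent set of size $(n-k)/2+1$ and add all other arcs. This digraph has minimum semi-degree $(n+k)/2-1$. It does not contain $H$, whose independence number is $(n-k)/2$. So Theorem 1.2 is asymptotically sharp for every $H$, and exact when $k\ge2\varepsilon n$.

*Remark 2.* The second term of the maximum cannot simply be omitted, since semi-degree $n/2$ does not force an anti-directed Hamiltonian cycle (see [8]). Nor can we allow cycles of length $2$. A regular tournament on just over $n/2$ vertices, together with all arcs meeting the remaining vertices, has semi-degree about $3n/4$ and no factor of $2$-cycles.

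*Remark 3.* Even cycles have extremal examples with no undirected counterpart. Blow up a directed triangle into independent sets of sizes $n/4,n/4,n/4+1$, and add a set $Z$ of $n/4-1$ vertices joined in both directions to all vertices. The semi-degree is $n/2-1$. Every directed $4$-cycle meets $Z$, so there is no factor of directed $4$-cycles.

Theorem 1.2 and Remark 1 give the following two corollaries.

**Corollary 1.4.** *Let $F$ be an oriented cycle of odd length $\ell$. For large $n$ divisible by $\ell$, the least minimum semi-degree forcing an $F$-factor in a digraph of order $n$ is exactly $\frac{\ell+1}{2\ell}n$.*

**Corollary 1.5.** *Let $F$ be an oriented cycle of even length $\ell$. For $n$ divisible by $\ell$, the least minimum semi-degree forcing an $F$-factor in a digraph of order $n$ is $(1/2+o(1))n$.*

**Organization.** Section 2 contains notation, the known results we use, and an outline. We prove Theorem 1.3 in Subsection 3.1. Subsections 3.2 and 3.3 treat the non-extremal and extremal cases of Theorem 1.2. Section 4 states what remains open.

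## 2 Preparations for Theorem 1.2

### 2.1 Definitions and notations

Digraphs have no parallel arcs, and no loops unless stated otherwise. We write $x\to y$ if $xy$ is an arc. Two vertices are *adjacent* if there is an arc between them, and *doubly joined* if there are two. A *neighbourhood* is a set $N^+(v)$ or $N^-(v)$. The number of arcs from $X$ to $Y$ is $e(X,Y)$, and $e(X)=e(X,X)$. Walks are directed, and their length is their number of arcs.

A *homomorphism* is a map between vertex sets that sends arcs to arcs. Given vertex weights $w$, the *weight* of a walk or a homomorphism is the sum of the weights of the vertices it uses, counted with multiplicity. A closed walk of length $\ell$ has $\ell$ terms in this sum. The *net length* of an oriented cycle is the absolute difference between its numbers of forward and backward arcs. Constants in a hierarchy $\beta\ll\gamma$ are chosen from right to left.

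In the setting of Theorem 1.2 we assume that $\varepsilon$ is small, and we put $V=V(D)$ and
$$a=(n-k)/2=\alpha(H).$$
Every neighbourhood in $D$ misses at most $a$ vertices, and any two neighbourhoods share at least $\max\{k,2\varepsilon n\}$ vertices. Hence an embedding of an induced subdigraph of $H$ can be extended *greedily*, one vertex at a time, while fewer than $2\varepsilon n$ vertices are used.

We use the following results.

**Theorem 2.1** ([6, 16]). *If $n$ is large and $H$ is a disjoint union of $n/3$ oriented triangles, then every digraph of order $n$ with minimum semi-degree at least $2n/3$ contains $H$.*

Here [6] covers the case in which some triangle is transitive, and [16] covers the remaining case. So **we assume that $H$ has a cycle of length at least $4$**, or equivalently that $a>k$.

**Lemma 2.2** (Diregularity Lemma [2], degree form). *Let $1/m\ll1/N_1\ll1/N_0,\varepsilon'\ll d$. Every digraph $G$ of order $m$ has a spanning subdigraph $G^*$ and $N\in[N_0,N_1]$ disjoint clusters of equal size, covering all but $\varepsilon'm$ vertices, with the following properties. Each in- and out-degree in $G^*$ is within $(d+\varepsilon')m$ of that in $G$. Each cluster is independent in $G^*$. Each ordered pair of clusters is $\varepsilon'$-regular in $G^*$, with density $0$ or at least $d$.*

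The pairs of positive density are the arcs of the *reduced digraph*. We also use the counting lemma for regular pairs, and the following special case of the Blow-up Lemma [13].

**Lemma 2.3.** *Let $1/n\ll\rho\ll\varepsilon$. Let $G$ be a tripartite graph whose classes have sizes between $\varepsilon n/2$ and $n$, in which every vertex has at most $\rho n$ non-neighbours outside its class. Then $G$ contains every graph of maximum degree $2$ that has a proper $3$-colouring with the same class sizes.*

**Extremal Condition (EC) with parameter $\gamma$.** There is a set $X\subseteq V$ with $|X|=a$ and $e(X)\le\gamma n^2$.

We call $D$ *stable* if it does not satisfy EC.

### 2.2 Overview of the proof of Theorem 1.2

**Step 1. Weighted cycles.** We prove Theorem 1.3, first for directed cycles and then for cycles of net length $2$. All other even cycles reduce to directed ones. We also prove a weighted estimate for odd cycles.

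**Step 2. Covering Lemma.** If $D$ is stable, these estimates give an almost spanning embedding of $H$ with some room to spare. The passage from weights to tilings by convex separation is standard; see, for example, [11].

**Step 3. Absorbing Lemma.** We finish the embedding by absorption [15], using vertex swaps in the manner of Böttcher, Montgomery, Parczyk and Person [3]. One divisibility obstruction for directed triangles, which also appears in [16], is handled separately.

**Step 4. Extremal case.** If $D$ satisfies EC, we use short odd cycles to cover the exceptional vertices and to correct the class sizes.

## 3 Proof of Theorem 1.2

### 3.1 Weighted cycles

#### 3.1.1 Directed cycles of even length

We begin with an Ore-type lemma. The proof of (3.2) below adapts an argument of Kelly, Kühn and Osthus [12].

**Lemma 3.1.** *Let $h\ge2$ and $\eta=1/(h+1)$. Let $G$ be a digraph with no $2$-cycle and no closed walk of length $h+2$, and let $\nu$ be a probability measure on $V(G)$. If $G$ has a walk of length $h$, then it has one, from $x$ to $y$ say, such that $\nu(N^-(x))+\nu(N^+(y))\le1-\eta$.*

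*Proof.* Suppose that every walk of length $h$, from $x$ to $y$ say, satisfies
$$\nu(N^-(x))+\nu(N^+(y))>1-\eta\ge2\eta. \tag{3.1}$$
These two neighbourhoods are disjoint, as there is no closed walk of length $h+2$. Since there is no $2$-cycle, averaging shows that every non-empty set $S$ has a vertex $v$ with $\nu(N^+(v)\cap S)\le\nu(S)/2$. The same holds for in-neighbourhoods.

Consider a walk of length $h-2$ from $x$ to $y$, and put $A=N^+(y)$ and $B=N^-(x)$. Let $A_0$ be the set of vertices of $A$ with no out-neighbour in $B$. Let $B_0$ be the set of vertices of $B$ with no in-neighbour in $A$. The head of any arc inside $A$ lies in $A_0$, and the tail of any arc inside $B$ lies in $B_0$, since otherwise there is a closed walk of length $h+2$. We claim that
$$\text{if } A_0\ne\emptyset\ne B_0,\text{ then }\nu(A)+\nu(B)<2\eta. \tag{3.2}$$
Indeed, each $p\in A_0$ has $N^+(p)\cap(A\cup B)\subseteq A_0\setminus B$. So we can choose $p\in A_0$ for which this set has measure at most $\nu(A\setminus B)/2$. Choose $q\in B_0$ symmetrically. There is a walk of length $h$ from $q$ to $p$, and
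$$\nu(N^-(q))+\nu(N^+(p))\le1-\nu(A\cup B)+\tfrac12\nu(A\triangle B)=1-\tfrac12(\nu(A)+\nu(B)).$$
Now (3.1) gives (3.2).

**Case 1. There is no closed walk of length $h+1$.** Then $A_0=A$ and $B_0=B$ for every walk of length $h-2$. If $G$ has a directed cycle, consider the average of $\nu(N^-(v))+\nu(N^+(v))$ over its vertices. It exceeds $2\eta$ by (3.1) and is less than $2\eta$ by (3.2), a contradiction. If $G$ is acyclic, take a walk $x_0\dots x_h$ ending at a sink. Then $\nu(N^-(x_0))>2\eta$, contrary to (3.2) for $x_0\dots x_{h-2}$.

**Case 2. There is a closed walk $X=x_0\dots x_hx_0$.** Averaging (3.1) around $X$ gives
$$\frac1{h+1}\sum_i\big(\nu(N^-(x_i))+\nu(N^+(x_i))\big)>1-\eta. \tag{3.3}$$
Let $Y^+=\bigcap_iN^+(x_i)$ and $Y^-=\bigcap_iN^-(x_i)$. No vertex $v$ satisfies $x_i\to v\to x_{i+1}$. So each vertex outside $Y^+\cup Y^-$ is non-adjacent to some $x_i$. By (3.3), $Y^+\cup Y^-$ is therefore non-empty, and by symmetry we may assume $Y^+\ne\emptyset$.

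If also $Y^-\ne\emptyset$, then for each walk of length $h-2$ along $X$, both $A$ and $B$ span an arc. Averaging (3.2) then contradicts (3.3). So $Y^-=\emptyset$.

Let $W$ be the set of vertices with no out-neighbour on $X$, and let $E$ consist of $Y^+$ and all its out-neighbours. There is a walk of length $h$ from every $x_i$ to every $p\in E$. Hence $N^+(p)\subseteq W$ for all $p\in E$, and $E\subseteq W$. Any $p\in Y^+$ has $\nu(N^+(p))\le\nu(E)$, and some $p\in E$ has $\nu(N^+(p))\le\nu(W)-\nu(E)/2$. So some $p\in E$ has
$$\nu(N^+(p))\le\tfrac23\nu(W)\le(1-\eta)\nu(W).$$
As $Y^-=\emptyset$, some $i$ satisfies $\nu(N^-(x_i))\le(1-\eta)(1-\nu(W))$. This contradicts (3.1). ∎

**Lemma 3.2.** *Theorem 1.3 holds when $F$ is a directed cycle.*

*Proof.* Let $F$ have length $\ell=2j\ge4$. Form $R^+$ by adding to $R$ a vertex $z$ that has a loop and is doubly joined to every vertex. Each closed walk of length $\ell$ in $R^+$ defines a probability measure, which gives mass $1/\ell$ to each visit. Let $K$ be the convex hull of these measures. It suffices to show that $K$ contains the uniform measure $\mu_0$ on $V(R)$.

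Suppose not. Put $\mu_t=(1-t)\mu_0+t\delta_z$, where $\delta_z$ is the point mass at $z$. Then $\mu_{1/2}\in K$, since $\ell$ is even. Let $t>0$ be least with $\mu:=\mu_t\in K$. One of the inequalities defining the polytope $K$ is tight at $\mu$ and violated by $\mu_0$. After scaling, this gives weights $u$ on $V(R^+)$ such that $\max u=1$, the $\mu$-mean of $u$ is $0$, and
$$\text{every closed walk of length }\ell\text{ has }u\text{-weight at most }0. \tag{3.4}$$

As $\mu\in K$, there is a random closed walk $v_1\dots v_\ell v_1$ in which each $v_i$ has distribution $\mu$. Call its possible values *tiles*. By (3.4), every tile has weight exactly $0$. Every neighbourhood in $R^+$ has $\mu$-measure greater than $1/2$. So each event of the form $x\to v_i$ or $v_i\to x$, with $x$ fixed, has probability greater than $1/2$. Consequently:

$(*)$ given any list of such events, some tile satisfies more than half of them.

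Let $M=\{v:u(v)=1\}$, and let $r\in[1,\infty]$ be the largest number of vertices of a walk inside $M$.

**Case 1. $r\ge\ell-1$.** By (3.4), $M$ spans no closed walk of length $\ell$, and hence no loop or $2$-cycle. Lemma 3.1 gives a walk with $\ell-1$ vertices inside $M$, from $x$ to $y$ say, such that $N^-(x)\cup N^+(y)$ misses a set of measure at least $\mu(M)/(\ell-1)$. Thus $Z=N^-(x)\cap N^+(y)$ satisfies $\mu(Z)>\mu(M)/(\ell-1)$.

By (3.4), $u\le-(\ell-1)$ on $Z$. So a tile with one position in $Z$ has its other $\ell-1$ positions in $M$. This gives $\mu(M)\ge(\ell-1)\mu(Z)$, a contradiction.

**Case 2. $j\le r\le\ell-2$.** Take a walk with $r$ vertices inside $M$, from $x$ to $y$. Both $N^-(x)$ and $N^+(y)$ avoid $M$. By $(*)$, some tile satisfies more than $\ell$ of the events $v_i\to x$ and $y\to v_i$. Then $v_i\to x$ and $y\to v_{i+r+1}$ for some $i$. Substituting our walk for $v_{i+1}\dots v_{i+r}$, we see from (3.4) that these $r$ vertices lie in $M$. So at most $2(\ell-r)\le\ell$ of the events hold, a contradiction.

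**Case 3. $r<j$.** A *piece of type 1* is a walk with $r$ vertices, and a *piece of type 2* is a walk with $j-r$ vertices. Let $m_i$ be the largest weight of a piece of type $i$, and call the pieces attaining it *optimal*. For pieces of different types, write $P\to Q$ if there is an arc from the last vertex of $P$ to the first vertex of $Q$. Traversing a closed walk of length $j$ twice, we obtain from (3.4) that
$$P\to Q\to P\quad\text{implies}\quad u(P)+u(Q)\le0. \tag{3.5}$$

Cut each tile, at fixed positions, into pieces $X\to Y\to X'\to Y'\to X$ of types $1,2,1,2$. We may exchange the names $(X,Y)$ and $(X',Y')$ when convenient. By (3.4), if optimal pieces can be substituted for some pieces of a tile, then the replaced pieces are optimal.

There are no optimal pieces $P\to Q\to P'$ of types $1,2,1$. Indeed, shift $Q$ back by one vertex, so that it starts at the last vertex of $P$. This cannot increase its weight, so the last vertex of $Q$ lies in $M$. That vertex followed by $P'$ contradicts the choice of $r$.

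Thus a longest sequence of optimal pieces $P_1\to P_2\to\cdots$ has at most three terms. We rule out each possibility.

*Three terms.* The sequence is $Q\to P\to Q'$, of types $2,1,2$. Some tile satisfies three of $X\to Q$, $X'\to Q$, $Q'\to X$, $Q'\to X'$. We may assume that $Q'\to X\to Q$. Substitution shows that $Y,X',Y'$ are optimal. By maximality of the sequence, neither event involving $X'$ holds, a contradiction.

*Two terms.* Let the sequence be $P\to Q$, with $P$ of type 1; the other order is identical. Some tile satisfies three of $Y\to P$, $Y'\to P$, $Q\to X$, $Q\to X'$. We may assume that $Y'\to P$ and $Q\to X'$. Then $X$ and $Y$ are optimal, so the other two events fail, a contradiction.

*One term.* Now no two optimal pieces are related by $\to$. Take optimal pieces $P,Q$ of types $1,2$. Let $d(P)$ count the relations, in either direction, between $P$ and $Y,Y'$. Define $d(Q)$ in the same way using $X,X'$. Some tile has $d(P)+d(Q)\ge5$. The rest of the argument is symmetric in the two types, so assume $d(P)\ge3$.

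We may assume that $Y'\to P\to Y$, so $X$ is optimal. If $d(P)=4$, then (3.5) gives $u(Y),u(Y')\le-m_1$. Hence $X'$ is optimal too and $d(Q)=0$, a contradiction. So $d(P)=3$ and $d(Q)\ge2$, which forces $Q\to X'\to Q$. By (3.5), $u(X')\le-m_2$, and one of $Y,Y'$ has weight at most $-m_1$. As the tile has weight $0$, the other one has weight at least $m_2$. It is optimal and related to $X$, a contradiction. ∎

#### 3.1.2 Other even cycles

**Lemma 3.3.** *Theorem 1.3 holds when $F$ has net length $2$.*

*Proof.* Suppose that every homomorphism $F\to R$ has negative weight. Call an arc $xy$ *good* if $w(x)+w(y)\ge0$. Since $F$ maps to a $2$-cycle, no $2$-cycle consists of good arcs. By the degree condition, every vertex $y$ satisfies
$$|\{z:z\text{ is doubly joined to }y\}|>|\{z:z\text{ is not adjacent to }y\}|, \tag{3.6}$$
where the second set contains $y$. In particular $w\not\equiv0$. Scale so that $\max w=w(s)=1$.

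For $t>0$ put
$$\Lambda(t)=|\{v:w(v)\ge t\}|,\qquad T(t)=|\{v:w(v)<-t\}|.$$
Then $\int_0^1\Lambda=\int_0^\infty T$. So the set $\Theta=\{t\in(0,1]:\Lambda(t)\ge T(t)\}$ is non-empty. Choose $\theta\in\Theta$ so that $L=\{v:w(v)\ge\theta\}$ is as large as possible, and put $Q=\{v:w(v)\ge-\theta\}$. All arcs between $L$ and $Q$ are good. Also $|V(R)\setminus Q|\le|L|\le|Q|$, so every neighbourhood meets $Q$.

For $x,y\in L$, write $x\Rightarrow y$ if $x\to y$, or if $x\to v\to y$ for some $v\in Q$. If $N^+(x)$ and $N^-(y)$ both avoid $L$, then they share more than $|L|$ vertices, and so $x\Rightarrow y$. Hence the relation $\Rightarrow$ cannot have both a sink and a source. Reversing all arcs of $R$ and $F$ if necessary, we may assume that it has no source. Thus *every vertex of $L$ is the end of arbitrarily long walks of good arcs*.

Write $F=v_1\dots v_\ell$, with indices modulo $\ell$. Define $h:\mathbb Z\to\mathbb Z$ by letting $h(i+1)-h(i)$ be $1$ if $v_i\to v_{i+1}$, and $-1$ otherwise. Choose the direction of traversal so that $h(i+\ell)=h(i)+2$. As $F$ has a backward arc, some index is higher than all earlier indices and than the next one. Shift so that this index is $\ell$ and $h(\ell)=2$. Then
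$$h(i)\le1\ \text{ for } i<\ell,\qquad h(0)=h(\ell-2)=0,\qquad h(-1)=h(1)=-1.$$

**Claim A.** *No four vertices of $L$ are pairwise adjacent.*

Every tournament on four vertices has a path $c_1c_2c_3c_4$ with $c_1\to c_4$. Indeed, if a Hamiltonian path fails this, it closes into a $4$-cycle. That cycle can be labelled $1234$ with $1\to3$ and $2\to4$, and then the path $2413$ works.

Given such a path in $L$, extend it backwards by good arcs to $\dots c_{-1}c_0c_1c_2c_3c_4$. The map $v_i\mapsto c_{h(i)+2}$, for $1\le i\le\ell$, is a homomorphism using only good arcs. Its weight is non-negative, a contradiction.

**Claim B.** *If $y\in L$ is adjacent to $s$ and doubly joined to $z$, then $w(z)<-1-2w(y)$.*

There is a walk of good arcs $\dots y_{-2}y_{-1}y_0y_1$ with $y_0=y$ and $s\in\{y_{-1},y_1\}$. (If $s\to y$, choose $y_1\in Q$.) Map $v_i\mapsto y_{h(i)}$ for $0\le i\le\ell-2$, and $v_{\ell-1}\mapsto z$. This uses the arc $y_{-1}y_0$.

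If $s=y_1$ and $h\le0$ on $[0,\ell-2]$, then $h(\ell-3)=-1$. In that case we instead map $v_i\mapsto y_{h(i)+1}$ for $-1\le i\le\ell-3$, and $v_{\ell-2}\mapsto z$.

In both cases, $\ell-2$ consecutive arcs of $F$ move back and forth along good arcs from $y_0$ to $y_0$, and they cross the arc between $y$ and $s$ at least twice. The other two arcs join $y$ and $z$. The weight of a homomorphism of $F$ is half the sum of $w(p)+w(q)$ over the images $pq$ of its arcs. Here it is at least $(1+w(y))+(w(y)+w(z))$, which proves Claim B.

We now show that
$$\Lambda(t)<T(t)+2T(1+2t)\qquad\text{for all }t\in(0,1]. \tag{3.7}$$
This is clear for $t\notin\Theta$. For $t\in\Theta$, all vertices of weight at least $t$ lie in $L$. By (3.6), fewer than $T(1)\le T(t)$ of them are non-adjacent to $s$. Let $S$ consist of the others. By Claim A, the underlying graph on $S$ is triangle-free. So if $S\ne\emptyset$, some $y\in S$ is non-adjacent to at least $|S|/2$ vertices. Then (3.6) and Claim B give $|S|/2\le T(1+2t)$. This proves (3.7).

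Integrating (3.7) gives $\int_0^1\Lambda<\int_0^3T$, a contradiction. ∎

*Proof of Theorem 1.3.* The net length of $F$ is even, and by Lemma 3.3 we may assume that it is not $2$. Then $F$ maps to a directed cycle of some even length $m\ge4$: take $m$ to be the net length, or $m=4$ if the net length is $0$. Lemma 3.2 gives a closed walk of length $m$ and non-negative weight. Averaging over its $m$ rotations gives the required homomorphism. ∎

#### 3.1.3 Odd cycles

**Lemma 3.4.** *Let $0<\eta<1/100$. Let $G$ have order $m$ and $\delta^0(G)\ge(1/2-\eta)m$. If every set of at least $(1/2-20\eta)m$ vertices spans an arc, then every oriented cycle has a homomorphism to $G$.*

*Proof.* Map all but two adjacent vertices of the cycle one at a time. It remains to find an arc from a given neighbourhood $A$ to a given neighbourhood $B$. Suppose there is none. Then $A\cap B$ is independent, so $|A\setminus B|>19\eta m$. Each vertex of $A$ sends arcs to all but at most $2\eta m$ vertices outside $B$. Hence three independent random vertices of $A\setminus B$ are pairwise doubly joined with probability at least $1-12/19>0$. Every oriented cycle maps to such a triple. ∎

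**Lemma 3.5.** *Let $G$ have order $m=2b$ and $\delta^0(G)>b$, and let $w\ge0$ be weights with mean $1$. Let $F$ be an oriented cycle of odd length $\ell$.*

1. *Every oriented path with $p$ vertices has a homomorphism to $G$ of weight at least $p$, and $F$ has one of weight at least $\ell-1$.*
2. *Suppose that $1/m\ll\eta<1/100$ and that every set of at least $(1/2-21\eta)m$ vertices spans an arc. Then $F$ has a homomorphism of weight at least $\ell-1+\eta/(16\ell)$.*

*Proof.* By Hall's theorem, $G$ has a spanning union of disjoint directed cycles. Map a path along these cycles, starting at a uniformly random vertex. Every image vertex is then uniformly distributed. Any two neighbourhoods meet, so every homomorphism of a path $F-v$ extends to $F$. This proves (1).

For (2), list the weights as $w_1\ge\dots\ge w_m$. Put $s=\lfloor\eta m\rfloor$, $\theta_1=w_{b-s}$, $\theta_2=w_{m-s}$ and
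$$g=\frac{w_1+w_b}2-1=\frac1m\Big(\sum_{i\le b}(w_1-w_i)+\sum_{i>b}(w_b-w_i)\Big).$$
Then $g\ge0$ and $g\ge\frac\eta2(w_1-\theta_1+w_b-\theta_2)\ge\frac\eta2(2-\theta_1-\theta_2)$.

In the random homomorphism of $F-v$, move one end-vertex to an admissible vertex of largest weight. That weight is always at least $w_b$, and equals $w_1$ with probability at least $1/2$. The expected total weight is thus at least $\ell-1+g$. So we may assume that $g<\eta/(16\ell)$, and hence $\theta_1+\theta_2\ge2-1/(8\ell)$.

If $\theta_2\ge1-1/(2\ell)$, apply Lemma 3.4 to the first $m-s$ vertices. This gives weight at least $\ell-1/2$.

Otherwise $(2\theta_1+\theta_2)/3\ge1+1/(12\ell)$. We find a directed cycle of mean weight at least $(2\theta_1+\theta_2)/3$. The set $I$ of the first $b-s$ vertices spans an arc. If $I$ contains a directed cycle, take that cycle. If not, take a longest directed path in $I$, from $x$ to $y$. Then $N^-(x)$ and $N^+(y)$ avoid $I$, so they share more than $|I|\ge s$ vertices. One of these has weight at least $\theta_2$ and closes the required cycle.

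Mapping $F-v$ along this cycle from a random start gives expected weight at least $(\ell-1)(1+1/(12\ell))$, which suffices. ∎

### 3.2 Non-extremal case

In this subsection $D$ and $H$ are as in Theorem 1.2, and $D$ is stable with parameter $\gamma$. We choose
$$1/n\ll\beta\ll\nu\ll\lambda\ll\rho\ll\gamma\ll\varepsilon .$$

#### 3.2.1 Covering

**Lemma 3.6** (Covering Lemma). *Let $1/n\ll\xi,1/L$. Let $D'$ be obtained from $D$ by deleting at most $\beta n$ vertices. Let $H'$ be an induced subdigraph of $H$ whose components have at most $L$ vertices each. If $(1-2\beta)n\le|H'|\le|D'|-\xi n$, then $D'$ contains $H'$.*

*Proof.* Put $h=|H'|$, $\alpha=a/n$ and $\delta=\max\{1-\alpha,1/2+\varepsilon\}$. Apply Lemma 2.2 to $D'$ with $d\ll\beta,\xi,1/L$. The reduced digraph $R$, of order $N$, has $\delta^0(R)\ge(\delta-2\beta)N$. Put $b=\lfloor(1-\delta+2\beta)N\rfloor+1$. Then
$$\delta^0(R)>N-b\qquad\text{and}\qquad 2b/N\le2(1-\delta)+5\beta<1.$$

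We claim that, for all weights $w$ on $V(R)$, some homomorphism $H'\to R$ has weight at least $h$ times the mean of $w$. Let $P$ consist of $2b$ vertices of largest weight, so that $\delta^0(R[P])>b$. Adding a constant to $w$, assume that $\min_Pw=0$. Let $\bar w$ be the mean of $w$ on $P$. It suffices to achieve weight $h(2b/N)\bar w$.

Apply Theorem 1.3 and Lemma 3.5(1) in $R[P]$ to each component of $H'$. We obtain a homomorphism of weight at least
$$(h-k)\bar w\ge h(2\alpha-\beta)\bar w.$$
This is enough if $1-\delta\le\alpha-3\beta$ or $\bar w=0$.

Otherwise $k\ge\varepsilon n$ and $b\ge(\alpha-\beta)N$. Put $\eta=\gamma/200$. Suppose that $R$ had an independent set of at least $(1/2-21\eta)2b$ clusters. Their union would have at least $(\alpha-23\eta)n$ vertices and span at most $2dn^2$ arcs of $D$, contradicting stability. So Lemma 3.5(2) applies to $R[P]$.

Now $H'$ has at least $\varepsilon n/2-2\beta n\ge\varepsilon n/3$ odd cycles of length at most $2/\varepsilon$. They contribute an additional weight of at least $\eta\varepsilon^2n\bar w/96\ge6\beta h\bar w$. Since $2b/N\le2\alpha+5\beta$, the claim follows.

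By convex separation, there is a random homomorphism $H'\to R$ that sends exactly $h/N$ vertices to each cluster in expectation. Sample its restrictions to the components independently. By Chebyshev's inequality, some homomorphism sends at most $(h+\xi n/4)/N$ vertices to each cluster.

Embed the components one at a time according to this homomorphism. At least a $\xi/2$-fraction of each cluster is always unused, so the counting lemma supplies the next component. ∎

#### 3.2.2 Absorbing

A *pattern* $S$ is an oriented path on three vertices with its middle vertex as *centre*, or an oriented triangle with a chosen centre. We record a copy of $S$ in $D$ as an ordered triple $(v,x,y)$ with centre $v$.

Define a graph $\Gamma_S$ on $V$ by joining $u$ and $v$ if, for at least $\nu n^2$ pairs $(x,y)$, both $(u,x,y)$ and $(v,x,y)$ are copies of $S$. For $U\subseteq V$, let $U^+$ consist of $U$ and all vertices with at least $\nu n$ neighbours in $U$ in the graph $\Gamma_S$. We call $S$ *flexible* if every $U$ with $|U|\ge2\delta^0(D)-n$ satisfies $U^+=V$ or $|U^+|\ge|U|+\nu n$. In particular, $S$ is flexible if $\Gamma_S$ is complete.

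**Lemma 3.7** (Absorbing Lemma). *Let $S$ be flexible. Let $H_0$ be an induced subdigraph of $H$ with at most $\beta n$ vertices. Suppose that $H_0$ contains at least $\beta n/30$ disjoint induced copies of $S$ with no arcs between them. Then $H_0$ has an embedding $f_0$ in $D$ with the following property: if $f_0$ extends to an embedding of an induced subdigraph of $H$ with at least $n-\beta^4n$ vertices, then $D$ contains $H$.*

*Proof.* Let $\mathcal U$ consist of all intersections of at most two neighbourhoods, together with their iterates under $U\mapsto U^+$. Each sequence of iterates reaches $V$ within $\lceil1/\nu\rceil$ steps, so $|\mathcal U|\le n^3$.

Let $U\in\mathcal U$ and $u\in U^+\setminus U$. A copy $(v,x,y)$ of $S$ *serves* $(u,U)$ if $v\in U$ and $(u,x,y)$ is also a copy of $S$. At least $\nu^2n^3$ copies serve each such pair.

Select each copy of $S$ independently with probability $\beta^2/n^2$. By the inequalities of Chernoff and Markov, the following hold with positive probability:

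- at most $2\beta^2n$ copies are selected;
- at most $20\beta^4n$ pairs of selected copies intersect;
- every pair $(u,U)$ is served by at least $\nu^2\beta^2n/2$ selected copies.

Deleting the intersecting copies leaves a disjoint family $\mathcal F$ in which every pair is served at least $\beta^3n$ times. Map $|\mathcal F|$ of the given copies in $H_0$ onto the members of $\mathcal F$, and extend greedily to $f_0$.

Suppose that $f_0$ has been extended as in the statement. We add the missing vertices one at a time. Let $p$ be the next one, and let $U_0\in\mathcal U$ be the set of vertices correctly joined to the images of its embedded neighbours. Put $U_{i+1}=U_i^+$. Take an unused vertex $u$, and let $i$ be least with $u\in U_i$.

If $i>0$, choose a member $(v,x,y)$ of $\mathcal F$ that serves $(u,U_{i-1})$ and has not yet been altered. Replace $v$ by $u$. The result is still an embedding, because a centre has no neighbours in $H$ outside its copy of $S$. Now $v\in U_{i-1}$ is unused. After at most $\lceil1/\nu\rceil$ such swaps some vertex of $U_0$ is unused, and we map $p$ to it. The neighbours of $p$ have not moved, since they are not centres.

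In total we alter at most $\lceil1/\nu\rceil\beta^4n<\beta^3n$ members of $\mathcal F$, so the process never gets stuck. ∎

The next two lemmas deal with the only case in which we may lack a flexible pattern.

**Lemma 3.8.** *Suppose that $a\le(1/3+\lambda)n$ and that the directed triangle is not flexible. Then $V$ has a partition $(V_i)_{i\in\mathbb Z_3}$ with $|V_i|\ge(1/3-\rho)n$ and $e(V_{i+1},V_i)\le\rho n^2$ for each $i$.*

*Proof.* Let $\Gamma$ be the graph associated with the directed triangle. Each vertex is the centre of at least $n^2/5$ directed triangles, and each arc lies in at least $(1/3-2\lambda)n$ of them. Double counting gives $\delta(\Gamma)\ge n/4$. So a set witnessing non-flexibility defines a cut of $\Gamma$ with at most $2\nu n^2$ edges, whose two sides have at least $n/5$ vertices each.

Put $\tau=\sqrt\lambda$. Write $A\approx B$ if $|A\triangle B|=O(\tau n)$, and let *almost all* mean all but $O(\tau n)$. The sets $X(v)=V\setminus N^+(v)$ and $Y(v)=V\setminus N^-(v)$ have size at most $(1/3+\lambda)n$.

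A *block* is a pair $(P,Q)$ with $|P|,|Q|\ge(1/3-2\lambda)n$ and $e(P,Q)\le\nu n^2$. In a block, both sets have size $(1/3+O(\tau))n$. Moreover, $X(x)\approx Q$ for almost all $x\in P$, and $Y(y)\approx P$ for almost all $y\in Q$. Consequently, two blocks $(P,Q)$ and $(P',Q')$ are either *equivalent*, meaning that $P\approx P'$ and $Q\approx Q'$, or satisfy $P\cap P'\approx\emptyset\approx Q\cap Q'$.

If $u\ne v$ are non-adjacent in $\Gamma$, then $P_{uv}=N^+(u)\cap N^+(v)$ and $N^-(u)\cap N^-(v)$ form a block. Hence, up to $O(\tau n)$ vertices,
$$X(u),\ X(v),\ P_{uv}\ \text{ partition }V\text{ into three equal parts}. \tag{3.8}$$
Because the cut is sparse, almost all $v$ therefore have $|X(v)|=(1/3+O(\tau))n$.

Suppose that all blocks are equivalent to one block $(P,Q)$. Fix a vertex $u$ on the smaller side of the cut with $O(\nu n)$ neighbours across it. Almost all $v$ on the larger side have $X(v)\approx V\setminus(X(u)\cup P)$. Then some vertex $y$ has $|Y(y)|\ge(1/2-O(\tau))n$, which is impossible.

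So there are inequivalent blocks $(P_1,Q_1)$ and $(P_2,Q_2)$. Put $P_3=V\setminus(P_1\cup P_2)$ and $Q_3=V\setminus(Q_1\cup Q_2)$. There are $(1/9+O(\tau))n^2$ non-arcs starting in $P_3$, and only $O(\tau n^2)$ of them end in $Q_1\cup Q_2$. Thus $e(P_3,Q_3)=O(\tau n^2)$.

From now on take $\tau=\lambda^{1/4}$. For each $i\le3$, almost all $x\in P_i$ have $X(x)\approx Q_i$. Also, the first set of any block is $\approx$ some $P_i$. By (3.8) and the sparseness of the cut, almost all of each $P_i$ lies on one side. Renumber so that $P_1$ is on one side and $P_2,P_3$ are on the other.

Apply (3.8) to suitable $u\in P_1$ and $v\in P_2$. This shows that $Q_3$ is $\approx$ some $P_i$. Taking $v\in P_3$ shows the same for $Q_2$, and it follows for $Q_1$. So $Q_i\approx P_{\pi(i)}$ for a permutation $\pi$. A fixed point of $\pi$ would contradict stability. Hence $\pi$ is a $3$-cycle, and the lemma follows after making the $P_i$ disjoint. ∎

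**Lemma 3.9.** *Suppose that $a\le(1/3+\lambda)n$, that $V$ has a partition as in Lemma 3.8, and that all but $4\lambda n$ vertices of $H$ lie in directed triangles. Then $D$ contains $H$.*

*Proof.* Call the pairs in $V_i\times(V_i\cup V_{i+1})$ *allowed*. There are at most $(1/3+\lambda)n^2$ non-arcs, and at least $(1/3-5\rho)n^2$ of them are not allowed. So at most $12\sqrt\rho\,n$ vertices lie in more than $\sqrt\rho\,n$ allowed non-arcs. Cover these vertices greedily by disjoint directed triangles.

Fix a cycle $F$ of $H$ of length $\ell\ge4$. Greedily embed all other components of $H$ that are not directed triangles.

We can label $V(F)$ by $\mathbb Z_3$ so that the label increases by $0$ or $1$ along each arc, and the sum of the labels is any prescribed residue. If $F$ is directed, use consecutive intervals with labels $0,1,2$ and sizes $(\ell-2,1,1)$, $(\ell-3,2,1)$ or $(\ell-3,1,2)$. Otherwise label all vertices $0$, except possibly one sink labelled $1$ or one source labelled $-1$.

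For any such labelling we can embed $F$ one vertex at a time, with label $i$ going to $V_i$. Choose the labelling so that the numbers $n_i$ of vertices left in $V_i$ satisfy $n_1+2n_2\equiv0\pmod3$. As $3$ divides $n_0+n_1+n_2$, the three numbers are congruent modulo $3$.

Remove at most two directed triangles meeting all three classes, so that each $n_i$ is divisible by $3$. Finally, apply the Corrádi–Hajnal theorem to the graph of doubly joined pairs in each class. ∎

#### 3.2.3 Completion of the non-extremal case

We first choose $S$ and $H_0$ for Lemma 3.7.

Suppose that at least $\lambda n$ vertices of $H$ lie in cycles of length at least $4$. Let $H_0$ have $\lfloor\beta n\rfloor$ vertices and consist of some of these cycles and at most one path. It contains at least $\beta n/8$ disjoint intervals of four consecutive vertices. Take the first three vertices of each interval. At least $\beta n/24$ of these triples induce the same path pattern $S$. Any two neighbourhoods share at least $2\varepsilon n$ vertices, so $\Gamma_S$ is complete.

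Otherwise $a-k\le\lambda n$, and so $a\le(1/3+\lambda)n$. If $H$ has at least $\lambda n$ transitive triangles, let $S$ be the transitive triangle with its source as centre. Each set $N^+(u)\cap N^+(v)$ has at least $k\ge a-\lambda n$ vertices, so it spans at least $\gamma n^2/2$ arcs by stability. Again $\Gamma_S$ is complete.

If $H$ has fewer transitive triangles, let $S$ be the directed triangle. By Lemmas 3.8 and 3.9 we may assume that $S$ is flexible. In both triangle cases, let $H_0$ consist of $\lfloor\beta n/3\rfloor$ copies of $S$.

Take $f_0$ from Lemma 3.7, and let $D'$ be the part of $D$ that it does not use. Delete exactly $\lfloor\beta^4n\rfloor$ vertices from $H-V(H_0)$, including the at most two neighbours of $H_0$, so that each remaining component has at most $\lceil10/\beta^4\rceil$ vertices. By Lemma 3.6, what remains embeds in $D'$. Lemma 3.7 now shows that $D$ contains $H$.

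### 3.3 Extremal case

Choose $1/n\ll\gamma\ll\gamma'\ll\varepsilon$, and suppose that $D$ satisfies EC with parameter $\gamma$. The constants $\rho$ and $\sigma$ are chosen afresh in each lemma below.

Every $a$-set induces minimum out-degree at least $a-(1/2-\varepsilon)n$, and $a\ge n/3$. So EC gives $k\ge\varepsilon n$. We use two further consequences of the degree condition.

**(E1)** If $|X|=a$, then any vertex $v$ has at most $|N^+(v)\cap X|$ non-out-neighbours outside $X$, and likewise for in-neighbours. In particular, at most $2e(X)$ pairs between $X$ and $V\setminus X$ are not doubly joined.

**(E2)** If $|X|=a+r$ with $0<r\le a$, then $D[X]$ contains $r$ disjoint arcs. Indeed, its underlying graph has minimum degree at least $r$ and order at least $2r$.

Given $\sigma\ll\varepsilon$, a vertex is *sparse in* $X$ if it has fewer than $\sigma n$ in-neighbours and fewer than $\sigma n$ out-neighbours in $X$. The *spare cycles* of $H$ are its triangles if $a-k<\sigma n$, and its odd cycles of length at most $2/\varepsilon$ otherwise. Since $H$ has at most $a-k$ cycles that are not triangles, there are at least $\varepsilon n/2$ spare cycles in either case. Note that every odd oriented cycle has a vertex of in- and out-degree $1$.

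**Lemma 3.10.** *If $D$ has two disjoint $a$-sets, each spanning at most $\gamma'n^2$ arcs, then $D$ contains $H$.*

*Proof.* Choose $\gamma'\ll\rho\ll\sigma\ll\varepsilon$. Let $A_1,A_2$ be the two sets, and let $A_3$ consist of the other $k$ vertices. A vertex is *typical* if it is doubly joined to all but $\rho n$ vertices outside its own set. By (E1), all but $\rho n$ vertices are typical.

Say that $v$ *fits* $i$ if it has at least $\sigma n$ in-neighbours in one of the two sets other than $A_i$, and at least $\sigma n$ out-neighbours in the remaining one. A typical vertex of $A_i$ fits $i$.

No vertex has fewer than $\sigma n$ in-neighbours in each of two of the three sets, and the same holds for out-neighbours. It follows that
$$\text{a vertex that does not fit } j \text{ is sparse in } A_i \text{ for some } i\ne j. \tag{3.9}$$
If $v$ is sparse in $A_i$ and $|A_i|\ge a-2\rho n$, then $v$ is doubly joined to all but $3\sigma n$ vertices outside $A_i$, and so it fits $i$. Taking $j=3$ in (3.9), we see that every vertex fits some index.

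**Step 1. Choosing the classes.** Move each atypical vertex to a class that it fits. Then, while a vertex in a class of size greater than $a$ fits a class of size less than $a$, move it there. There are at most $\rho n$ moves of the second kind. Call the final classes $X_1,X_2,X_3$. Call the at most $2\rho n$ atypical or moved vertices *exceptional*.

Suppose that $|X_i|>a$. As $n\le3a$, some $X_j$ has size less than $a$. Every vertex of $X_i$ fits $i$ and does not fit $j$. By (3.9), it is sparse in $A_i$, so it is doubly joined to all but $3\sigma n$ vertices outside $A_i$. Using (E2), reserve $|X_i|-a$ disjoint arcs inside $X_i$.

We now embed at most $3\rho n$ spare cycles. They use $O(\rho n/\varepsilon)$ vertices, far fewer than $\sigma n$, so all the choices below are possible. At each stage, let $s_i$ be the independence number of the unembedded part of $H$ minus the number of unused vertices of $X_i$. We always have $s_1+s_2+s_3\ge0$.

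**Step 2. Correcting the sizes.** For each reserved arc in $X_i$, choose indices with $\{i,p,q\}=\{1,2,3\}$. Embed a spare cycle, of length $2j+1$ say, which uses the arc and otherwise alternates between non-exceptional vertices of $X_p$ and $X_i$ along doubly joined pairs. This raises $s_i$ by $1$, leaves $s_p$ unchanged, and lowers $s_q$ by $j$.

If $a-k<\sigma n$, then $j=1$ and we choose $q$ with $s_q>0$. Otherwise we choose $q=3$; in this case $s_3\ge(\sigma-2\rho)n$ at the start. After this step all $s_i$ are non-negative.

**Step 3. Covering the exceptional vertices.** Let $v\in X_i$ be exceptional and unused. Colour a spare cycle cyclically by $3,1,2,1,2,\dots,1,2$. For each colour, some vertex of that colour lies between vertices of the other two colours. By rotating and reflecting the colouring, we can give colour $i$ to a vertex of in- and out-degree $1$, with the other two colours on its neighbours in either order.

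Since $v$ fits $i$, we can embed the cycle according to such a colouring, with this vertex mapped to $v$. We use non-exceptional vertices elsewhere, and doubly joined pairs for all arcs not at $v$. This leaves $s_1$ and $s_2$ unchanged, and lowers $s_3$ by $j-1$ if the length is $2j+1$. So all $s_i$ remain non-negative.

**Step 4. Embedding the rest.** A cycle of length $\ell$ has a proper $3$-colouring with any class sizes that sum to $\ell$ and are at most $\lfloor\ell/2\rfloor$. To see this, list the odd positions and then the even positions, and cut the list into three intervals with the smallest in the middle.

Now $s_1+s_2+s_3$ is the sum of $3\lfloor\ell/2\rfloor-\ell$ over the lengths $\ell$ of the remaining cycles, and each term lies between $0$ and $\lfloor\ell/2\rfloor$. Distributing the $s_i$ among these cycles gives a proper $3$-colouring of the rest of $H$ whose class sizes are the numbers of unused vertices in the $X_i$. Apply Lemma 2.3 to the graph of doubly joined pairs. ∎

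**Lemma 3.11.** *Suppose that $|I_0|=a$ and $e(I_0)\le\gamma n^2$, and that every $a$-subset of $W_0=V\setminus I_0$ spans more than $\gamma'n^2$ arcs. Then $D$ contains $H$.*

*Proof.* Choose $\gamma\ll\rho\ll\sigma\ll\gamma'$. The hypothesis implies that
$$\text{every subset of }W_0\text{ with at least }a-\gamma'n/2\text{ vertices spans an arc}. \tag{3.10}$$

Call a vertex of $W_0$ *typical* if it is doubly joined to all but $\rho n$ vertices of $I_0$. Let $I$ be the set of all vertices that are sparse in $I_0$, and let $W=V\setminus I$. By (E1) and the bound on $e(I_0)$, the following hold:

- both $I\setminus I_0$ and $I_0\setminus I$ have at most $\rho n$ vertices;
- $W$ consists of the typical vertices and at most $2\rho n$ others, which we call *exceptional*;
- each typical vertex is doubly joined to all but $2\rho n$ vertices of $I$;
- each vertex of $I$ is doubly joined to all but $3\sigma n$ vertices of $W$.

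Also, every vertex has at least $k-\rho n$ in-neighbours and at least $k-\rho n$ out-neighbours in $W$.

**Step 1. Spare cycles.** If $|I|>a$, take $|I|-a$ disjoint arcs in $I$ by (E2). Extend each to a spare cycle that otherwise alternates between typical vertices and $I$.

Next let $v$ be exceptional. It is not sparse in $I_0$, so by symmetry assume that it has at least $\sigma n/2$ unused in-neighbours in $I$. Choose a typical out-neighbour $y$ of $v$, and an in-neighbour $x\in I$ of $v$ that is doubly joined to $y$. Extend $xvy$ to a spare cycle by a path of doubly joined pairs that alternates between typical vertices and $I$. Do this for every exceptional vertex.

This step uses $O(\rho n/\varepsilon)$ vertices. Let $H',I',W'$ be the remaining parts of $H,I,W$. A cycle of length $2j+1$ uses $j+1$ vertices of $I$ in the first construction and $j$ in the second. Thus $|I'|=\alpha(H')-r$ for some $0\le r\le\rho n$. All vertices of $W'$ are typical.

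**Step 2. Choosing the vertices to be sent to $I'$.** Take a maximum independent set of $H'$. Its complement induces one arc for each odd cycle, together with isolated vertices. There are $a-k\ge1$ isolated vertices if $a-k<\sigma n$, and at least $\sigma n/2$ otherwise.

Remove $r$ vertices from the independent set to obtain a set $J$ of size $|I'|$. If $a-k<\sigma n$, remove them from triangles. Otherwise remove them from longer cycles, leaving at least one vertex of $J$ in each cycle.

Then $H'-J$ consists of at least one isolated vertex, of $k'\le k$ single arcs, and of further components with at most $5r$ vertices in total. The further components are triangles in the first case and paths in the second.

We embed the further components in $W'$ one at a time. Throughout, the unused part of $W'$ has order $m\ge a+k-\sigma n$ and minimum semi-degree at least $k-\sigma n$. So paths can be embedded one vertex at a time. In the case of triangles, $k-\sigma n\ge(1/2-4\sigma)m$. Then (3.10) and Lemma 3.4, with $\eta=4\sigma$, supply each triangle.

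**Step 3. A matching.** Let $G$ be the underlying graph on the unused part of $W'$. Then
$$|G|\ge\max\{2k'+1,\ a+k-\sigma n\}\qquad\text{and}\qquad\delta(G)\ge k-\sigma n.$$
We claim that $G$ has a matching of size $k'$.

Suppose that its largest matching has size $t<k'$. By the Tutte–Berge formula, there is a set $B$ such that $G-B$ has $q=|B|+|G|-2t\ge3$ odd components. By (3.10), $q<a-\gamma'n/2$. Hence $|B|\le k-\gamma'n/2+\sigma n$, and each component of $G-B$ has at least $\delta(G)-|B|\ge\gamma'n/3$ vertices.

It follows that $|B|\le q\le3/\gamma'$. So each component in fact has at least $k-2\sigma n$ vertices, and
$$3(k-2\sigma n)\le|G|\le2t+q\le2k+3/\gamma'.$$
This is impossible, since $k\ge\varepsilon n$.

Map the single arcs of $H'-J$ to this matching, respecting directions. Map the isolated vertices to the remaining vertices of $W'$.

**Step 4. Embedding $J$.** Join $p\in J$ to $v\in I'$ if $v$ is doubly joined to the images of both neighbours of $p$. This bipartite graph has equal sides of size at least $n/4$, and each vertex misses at most $6\sigma n$ vertices of the other side. By Hall's theorem it has a perfect matching, which completes the embedding. ∎

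Lemmas 3.10 and 3.11 cover all digraphs satisfying EC. Together with Subsection 3.2, they prove Theorem 1.2. ∎

## 4 Concluding remarks

Theorem 1.2 determines the threshold for every $H$ up to an additive $o(n)$, and exactly when $H$ has linearly many odd cycles. We have not removed the error term when $k=o(n)$. The following seems the natural exact statement.

**Problem 4.1.** Let $n$ be large, and let $H$ be a disjoint union of oriented cycles with $n$ vertices, exactly $k$ of the cycles being odd. Does every digraph $D$ of order $n$ with $\delta^0(D)\ge(n+\max\{k,1\})/2$ contain $H$?

For a single cycle the answer is yes by [7, 8]. To treat the general case by our method, one would need a stability version of Theorem 1.3. By Remark 3, it would have to include structures other than large independent sets and sparse cuts.
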